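\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Reflection relations in affine Toda field theories]{Reflection relations in affine Toda field theories, with an application to the Bullough--Dodd model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the reflection relations for descendant fields in affine Toda field theories, other than the sinh-Gordon model, can be solved in closed form. In the sinh-Gordon model, the fermionic basis solves these relations at every level where it has been tested. In the Bullough--Dodd model, solutions in Gamma functions were found at levels two and three, and the higher levels were left open. We prove that, for every affine root system except $A_1^{(1)}$ and for transcendental coupling, the relations at a given level can be brought to triangular form only when the space of descendants modulo the integrals of motion has dimension at most one. In particular, none of these theories has an analogue of the fermionic basis.

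As an application, we show that the Bullough--Dodd relations are solvable in Gamma functions exactly at levels two, three and five. At level four, no non-zero solution can be written with Gamma functions, polygamma functions and nested sums.
\end{abstract}
\maketitle

\section{Introduction}

One-point functions are the non-perturbative input for the short-distance expansion of correlation functions in a massive field theory. An affine Toda field theory is a perturbation of a free boson $\varphi$ by exponentials attached to the simple roots of an affine Lie algebra. Its local fields are the exponential fields $V_a$, labeled by a momentum $a$, and their descendants. The quantities to be determined are
\begin{equation}\label{eq_vev}
\langle V_a\rangle,\qquad
\frac{\langle P(\partial\varphi,\partial^2\varphi,\ldots)\,
\bar P(\bar\partial\varphi,\bar\partial^2\varphi,\ldots)\,V_a\rangle}{\langle V_a\rangle},
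\end{equation}
where $P$ and $\bar P$ are polynomials.

Each exponential in the potential defines a Liouville theory, in which fields with reflected momenta are identified \cite{ZZ}. Fateev, Lukyanov, Zamolodchikov and Zamolodchikov proposed that these identifications survive in the massive theory, and obtained $\langle V_a\rangle$ from the resulting functional equations, called the reflection relations \cite{FLZZ}. The method was extended to descendants in \cite{FFLZZ}. Descendants created by the local integrals of motion have zero expectation value. Hence, for one chirality and a given level $N$, the relations are linear difference equations in $a$ on a quotient space $\bar F_N$.

If $\dim\bar F_N=1$, then there is a single equation, which is solved by Gamma functions. This was done for level two of the sinh-Gordon model in \cite{FFLZZ}. Baseilhac and Stanishkov did it for levels two and three of the Bullough--Dodd model \cite{BS1}, \cite{BS2}, whose reductions describe the $\Phi_{1,2}$ perturbations of the minimal models. In \cite{BS2}, they posed the determination of the higher levels as an open problem. The difficulty is that the single equation is replaced by a system.

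For the sinh-Gordon model, progress came from the fermionic basis of Boos, Jimbo, Miwa and Smirnov \cite{BJMS}, \cite{JMS}. Negro and Smirnov observed that the reflections permute the vectors of this basis up to scalar factors, and checked this up to level ten \cite{NS}. The system then splits into scalar equations, and its solutions are again built from Gamma functions.

It has not been known whether the other affine Toda theories have such a basis. The reflection property of descendant form factors was established for $A_r^{(1)}$ in \cite{AL} and for the Bullough--Dodd model in \cite{Al}, but this does not decide the question. On the lattice side, Ribeiro and Kl\"umper found evidence that the correlation functions of the $SU(3)$ chain do not factorize as those of the $SU(2)$ chain do \cite{RK}.

Here we answer the question for all affine root systems other than $A_1^{(1)}$, twisted or untwisted, and for all levels. For transcendental coupling, we prove that the reflection relations on $\bar F_N$ can be made triangular, even after passing to a subgroup of finite index, only if
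\begin{equation*}
\dim\bar F_N\le1.
\end{equation*}
Thus the fermionic basis has no analogue outside the sinh-Gordon model. In the Bullough--Dodd model, level five is the only level beyond those of \cite{BS1}, \cite{BS2} that can be solved completely in Gamma functions. Our results concern the reflection relations as equations; we do not address their derivation in field theory.

The relations are qKZ equations for the instanton $R$-matrix \cite{MO}, \cite{LV}, but their step is fixed by the coupling, and the sinh-Gordon case shows that such a step can be very special. We therefore use two degenerations that respect this constraint. The limit of large momentum gives a Knizhnik--Zamolodchikov connection, whose monodromy settles all types except $A_2^{(1)}$ and $A_2^{(2)}$. For these two, we expand at weak coupling. The first correction joins two oscillators into one or splits one into two, and we show that neither term can be removed by a rational change of basis.

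Section 2 contains the definitions and the statement of the main theorem. The two limits are treated in Sections 3 and 4. In Section 5, we draw the consequences for one-point functions. Appendix A records formulas at low levels.

\section{Reflection relations}

\subsection{Modules}

Fix an affine Cartan matrix of size $r+1$; we follow the notation of \cite{Kac} for its type. We realize it by vectors $\alpha_0,\ldots,\alpha_r$ spanning an $r$-dimensional Euclidean space, the longest of which have square length $2$. They satisfy $\sum_i n_i\alpha_i=0$ with coprime positive integers $n_i$. Let $\h$ be the complexification of this space. The types $A_1^{(1)}$ and $A_2^{(2)}$ give the sinh-Gordon and Bullough--Dodd models.

Throughout, the coupling $b$ is a transcendental number. The reflections and integrals of motion introduced below are defined over $\Q(b^2)$. Hence, in proving the main theorem, we may apply an automorphism of $\C$ and assume $b>0$. We do so until the end of Section 4. For a non-zero real vector $\beta$, put
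\begin{equation*}
q_\beta=1+\frac{b^2}{2}(\beta,\beta),\qquad g_\beta=\ii\,b\,|\beta|.
\end{equation*}

The functions $u_i(a)=(\alpha_i,a)-q_{\alpha_i}$ on $\h$ satisfy
\begin{equation*}
\sum_{i=0}^r n_iu_i=-\kappa,\qquad \kappa=\sum_{i=0}^r n_iq_{\alpha_i}>0 .
\end{equation*}
The orthogonal reflections $w_i$ in the hyperplanes $u_i=0$ generate an affine Weyl group $W$ with alcove $\cA=\{u_0<0,\ldots,u_r<0\}$. It acts on functions by $(wf)(a)=f(w^{-1}a)$. Let $\bar W$ be its group of linear parts and $\Lambda$ its lattice of translations. The functions $wu_i$ are the real affine roots. By \cite[Proposition 6.3]{Kac}, the roots with a given gradient $\beta$ form an arithmetic progression with difference
\begin{equation}\label{eq_delta}
\delta_\beta=
\begin{cases}
e\kappa& \text{if the type is $X^{(e)}$ and $\beta$ has maximal length},\\
\kappa&\text{otherwise}.
\end{cases}
\end{equation}

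The Heisenberg algebra has generators $x_n$ ($x\in\h$, $n\in\Z$), linear in $x$, with
\begin{equation*}
[x_m,y_n]=-b^2m\,(x,y)\,\delta_{m+n,0}.
\end{equation*}

\begin{dfn}
Let $K=\C(\h)$ be the field of rational functions of $a$. The Fock space $F$ is the polynomial algebra over $K$ in the $x_{-n}$ ($n>0$), with $x_n1=0$ for $n>0$ and $x_0=(x,a)$. We give $x_{-n}$ level $n$ and write $F=\bigoplus_{N\ge0}F_N$.
\end{dfn}

For $w\in W$, let $\hat w$ be the automorphism of $F$ that acts on $K$ by $w$ and on the $x_{-n}$ by the linear part of $w$.

\subsection{Reflection operators}

Consider one family of oscillators with $[j_m,j_n]=m\delta_{m+n,0}$, and put
\begin{equation*}
\ell_n(u,q)=(u-nq)j_n+\frac g2\sum_{k\neq0,n}j_kj_{n-k}\qquad(n\ne0).
\end{equation*}
The operators $\ell_n/g$ generate a Virasoro algebra with central charge $1-12q^2/g^2$, and $1$ has weight $(u^2-q^2)/2g^2$. For generic $u$, the Fock space is an irreducible Verma module. Since the central charge and the weight are even in $q$, there is a unique operator $R=R(u;q,g)$ such that
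\begin{equation*}
R\,1=1,\qquad R\,\ell_n(u,q)=\ell_n(u,-q)\,R .
\end{equation*}
This is the Liouville reflection operator \cite{ZZ}. It preserves the level. Explicitly,
\begin{equation}\label{eq_RU}
R=U(-q)U(q)^{-1},
\end{equation}
where $U(q)$ sends $j_{-\pi_1}\cdots j_{-\pi_m}1$ to $u^{-m}\ell_{-\pi_1}\cdots\ell_{-\pi_m}1$ for each partition $\pi$. The entries of $U(q)$ are polynomials in $q/u$ and $g/u$, and $U(q)=1$ when both vanish. In particular, $R$ is homogeneous of degree zero in $(u,q,g)$.

\begin{lem}\label{lem_R}
Let $\cN=\sum_{n>0}j_{-n}j_n$, and let $D$ be the algebra automorphism given by $j_{-n}\mapsto\frac{u-nq}{u+nq}\,j_{-n}$. Then
\begin{align}
R&=D\,(1+gX)+O(g^2),\label{eq_Rg}\\
R&=1-\frac{2q}{u}\,\cN+O(u^{-2}),\label{eq_Ru}
\end{align}
where
\begin{align*}
X=uq\sum_{k,l\ge1}\biggl(&\frac{j_{-k}j_{-l}j_{k+l}}{(u-kq)(u-lq)(u+(k+l)q)}\\
&+\frac{j_{-k-l}j_kj_l}{(u+kq)(u+lq)(u-(k+l)q)}\biggr).
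\end{align*}
\end{lem}
\begin{proof}
Write $\ell_{-n}=(u+nq)j_{-n}+gM_n$ for $n>0$. At $g=0$, the intertwining relation gives $R=D$. At first order in $g$, it gives $(u+nq)[X,j_{-n}]=D^{-1}M_nD-M_n$. The right-hand side equals
\begin{equation*}
\sum_{k,l\ge1,\ k+l=n}\frac{nuq\;j_{-k}j_{-l}}{(u-kq)(u-lq)}
+\sum_{k\ge1}\frac{2nuq\;j_{-n-k}j_k}{(u+kq)(u-(n+k)q)} .
\end{equation*}
These commutators and $X1=0$ determine $X$, and the stated operator satisfies them. By \eqref{eq_RU}, the coefficient of $u^{-1}$ in $R$ is linear in $(q,g)$ and vanishes at $q=0$. It can therefore be read off at $g=0$, which gives \eqref{eq_Ru}.
\end{proof}

The expansion \eqref{eq_Ru} is also found in \cite{MO}.

For an affine root $u$ with gradient $\beta$, let $R_u$ be the operator $R(u;q_\beta,g_\beta)$ acting on $F$ through $j_n=\beta_n/g_\beta$. Then $\hat wR_u\hat w^{-1}=R_{wu}$.

\begin{dfn}
The reflections of $F$ are the semilinear operators
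\begin{equation*}
\sigma_i=\hat w_iR_{u_i}\qquad(i=0,\ldots,r).
\end{equation*}
We denote by $G$ the group that they generate.
\end{dfn}

Conjugation by $\hat w_i$ changes the signs of $u_i$ and $j_n$, and so exchanges $\ell_n(u_i,q)$ with $\ell_n(u_i,-q)$. Hence $\sigma_i$ fixes $1$ and commutes with the $x_n$ for $x\perp\alpha_i$ and with the Virasoro generators
\begin{equation*}
L_n^{(i)}=g_{\alpha_i}^{-2}\Bigl(\frac12\sum_{k\in\Z}:\alpha_{i,k}\,\alpha_{i,n-k}:-(n+1)q_{\alpha_i}\alpha_{i,n}\Bigr).
\end{equation*}
These properties characterize $\sigma_i$ and imply $\sigma_i^2=1$.

The following product formula has the form familiar from Cherednik's affine qKZ equations \cite{Ch}. Let $S_\eta$ act on the coefficients in $F$ by $f(a)\mapsto f(a+\eta)$.

\begin{lem}\label{lem_T}
For each $\eta\in\Lambda$, the group $G$ contains an element
\begin{equation*}
T_\eta=S_\eta\,R_{v_1}\cdots R_{v_m}.
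\end{equation*}
Here $v_m,\ldots,v_1$ are the affine roots that are negative on $\cA$ and positive on $\cA+\eta$, in the order in which a minimal gallery from $\cA$ to $\cA+\eta$ crosses their walls. If $(\beta,\eta)>0$, then $(\beta,\eta)/\delta_\beta$ of them have gradient $\beta$.
\end{lem}
\begin{proof}
Choose a reduced word $w=w_{i_1}\cdots w_{i_m}$ with $\hat w=S_\eta$. In $\sigma_{i_1}\cdots\sigma_{i_m}$, move all the $\hat w_{i}$ to the left. This gives the formula with $v_l=w_{i_m}\cdots w_{i_{l+1}}u_{i_l}$, which is the usual enumeration of the inversions of $w$.
\end{proof}

\subsection{Integrals of motion}

A local integral of motion of spin $s\ge1$ is the residue of a field of weight $s+1$ in the Heisenberg vertex algebra, which commutes with the screening operators of momenta $b^2\alpha_0,\ldots,b^2\alpha_r$. It acts $K$-linearly on $F$ and raises the level by $s$. We use the following results of Feigin and Frenkel, whose parameter $\beta^2$ is our $-b^2$.

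\begin{prop}[{\cite[Sections 4.4--4.7]{FF}}]\label{prop_FF}
The local integrals of motion commute with each other. They have a basis $I_s$, where the spin $s$ runs over the positive exponents of the affine Lie algebra, with multiplicities. For each $i$, every $I_s$ is the residue of a field in the vertex algebra generated by $L^{(i)}(z)$ and the $x(z)$ with $x\perp\alpha_i$.
\end{prop}

The exponent $1$ has multiplicity one, and $I_1$ is the translation operator. For $A_2^{(2)}$, the exponents are the integers $s\equiv\pm1\pmod 6$, each with multiplicity one.

By the last assertion of the proposition, $I_s$ commutes with $G$. Hence $G$ acts on
\begin{equation*}
\bar F_N=F_N/J_N,\qquad J_N=\sum_sI_sF_{N-s}.
\end{equation*}

\begin{dfn}
A solution of the reflection relations on $\bar F_N$ is a $K$-linear map $\Phi$ from $\bar F_N$ to the meromorphic functions on $\h$ such that
\begin{equation}\label{eq_refl}
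\Phi(\sigma_iv)=w_i\Phi(v)\qquad(i=0,\ldots,r).
\end{equation}
A basis of $\bar F_N$ is monomial if $G$ permutes the $K$-lines spanned by its elements. The space $\bar F_N$ is triangularizable if a subgroup of finite index in $G$ preserves a complete flag of $K$-subspaces.
\end{dfn}

The property of the fermionic basis found in \cite[(3.2), (3.3)]{NS} says, in particular, that it is monomial.

\begin{thm}\label{thm_main}
Suppose that the type is not $A_1^{(1)}$, and let $N\ge1$. The following conditions are equivalent.
\begin{enumerate}
\item $\bar F_N$ has a monomial basis.
\item $\bar F_N$ is triangularizable.
\item $\dim_K\bar F_N\le1$.
\item Either $r=2$ and $N=1$, or the type is $A_2^{(2)}$ and $N\in\{1,2,3,5\}$.
\end{enumerate}
\end{thm}

The implications (3)$\Rightarrow$(1)$\Rightarrow$(2) are clear, and (4)$\Rightarrow$(3) follows from the dimension formula \eqref{eq_char} below. We prove (2)$\Rightarrow$(4) in Subsections \ref{sec_proof1} and \ref{sec_proof2}.

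\section{The limit of large momentum}

\subsection{The limiting connection}

A vector $v\in F_N$ has an expansion $v(ta)=\sum_{m\le d}t^mv_m(a)$ as $t\to\infty$, with $v_m$ rational and homogeneous of degree $m$. If $v_d\ne0$, then we call $d$ the degree and $v_d$ the leading part of $v$. For a subspace $E\subset F_N$, let $E^\infty$ be the $K$-span of the leading parts of its elements. This is reduction with respect to the valuation $-\deg$, so $\dim E^\infty=\dim E$.

For each mirror $H$ of $\bar W$, choose a normal vector $\beta_H$, and let $P_H$ be the orthogonal projection of $\h$ onto $\C\beta_H$. Let $\cN_H$ be the derivation of $F$ with $\cN_H(x_{-n})=n(P_Hx)_{-n}$. Put
\begin{equation*}
k_H=\sum_{\beta}\frac{q_\beta}{\delta_\beta},
\end{equation*}
where $\beta$ runs over the gradients of affine roots that are positive multiples of $\beta_H$. The numbers $k_H$ are positive and $\bar W$-invariant. Define
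\begin{equation*}
\nabla=d-\sum_H2k_H\,\cN_H\;d\log(\beta_H,a).
\end{equation*}
The $x_{-n}$ with fixed $n$ span a subconnection, which is the case $t=n$ of
\begin{equation*}
V(t)=\Bigl(K\otimes\h,\ \ d-t\sum_H2k_HP_H\;d\log(\beta_H,a)\Bigr).
\end{equation*}
This is the Knizhnik--Zamolodchikov connection of the reflection representation of $\bar W$. It is flat and $\bar W$-equivariant for all $t\in\C$ \cite[Section 4]{BMR}.

\begin{lem}\label{lem_limit}
If $v$ has degree at most $d$, then $T_\eta v-v$ has degree at most $d-1$, and its component of degree $d-1$ is $\nabla_\eta v_d$. If a subspace $E$ is stable under some positive power of every $T_\eta$, then $E^\infty$ is stable under $\nabla$.
\end{lem}
\begin{proof}
The first assertion follows by inserting \eqref{eq_Ru} into Lemma \ref{lem_T}. It implies that $T_\eta^mv-v$ has component $m\nabla_\eta v_d$ in degree $d-1$ and no higher component. Since $\Lambda$ spans $\h$, the second assertion follows.
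\end{proof}

The vector $I_11$ is fixed by $G$ and is a multiple of the section $a$ of $V(1)$. Hence this section is horizontal. Contracting $\nabla a=0$ with the Euler vector field, we obtain
\begin{equation}\label{eq_sum}
\sum_H2k_HP_H=1,\qquad \sum_Hk_H=\frac r2 .
\end{equation}
In particular, $\sum_H2k_H\cN_H$ is the level operator.

\begin{prop}\label{prop_free}
There are trivial subconnections $U_n\subset V(n)$, whose ranks are the multiplicities of the exponents $n$, such that
\begin{equation}\label{eq_sym}
\bigoplus_NF_N/J_N^\infty\cong\Sym\Bigl(\bigoplus_{n\ge1}\bar V_n\Bigr),\qquad \bar V_n=V(n)/U_n,
\end{equation}
as graded connections. Consequently,
\begin{equation}\label{eq_char}
\sum_{N\ge0}\dim\bar F_N\;x^N=\frac{\prod_s(1-x^s)}{\prod_{n\ge1}(1-x^n)^r}.
\end{equation}
\end{prop}
\begin{proof}
Let $I\ne0$ be an integral of motion of spin $s$. Its density is a sum of normally ordered products of at most $s+1$ currents and their derivatives. Replacing every factor by its zero mode gives a multiple of $z^{-s-1}$, which has no residue. Hence $I$ is a polynomial in $a$ of degree at most $s$. Its component of degree $s$ comes from products of $s+1$ currents in which one oscillator is retained. This component is therefore multiplication by an element $\xi\in V(s)$.

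Let $d$ be the actual degree of $I$, and let $I'\neq0$ be its component of degree $d$. Since $I$ commutes with every $T_\eta$, Lemma \ref{lem_limit} shows that $I'$ commutes with $\nabla$. Contracting with the Euler vector field and using \eqref{eq_sum}, we get $dI'=sI'$ with $d$ the integer just defined. Thus $d=s$, and $\xi$ is a non-zero horizontal section.

The basis elements of spin $s$ therefore give horizontal sections that are independent over $\C$, hence over $K$. Let $U_s$ be their span, and choose oscillators spanning a complement of $U_s$ in $V(s)$ for every $s$. Consider the vectors $I_{s_1}\cdots I_{s_m}f$, where $f$ is a monomial in the chosen oscillators. Their leading parts form a basis of $F$, so the vectors themselves do. Because the $I_s$ commute, those with $m\ge1$ span $\bigoplus_NJ_N$. Hence $\bigoplus_NJ_N^\infty$ is the ideal generated by the $U_s$.
\end{proof}

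\subsection{Monodromy}

Suppose $r\ge2$. Take two simple reflections of $\bar W$ whose product has order $m\ge3$, and let $k_1,k_2$ be the parameters of their mirrors. Let $B_1,B_2$ be the corresponding generators of the braid group. The element
\begin{equation*}
\Omega=B_1^2B_2^2B_1^{-2}B_2^{-2}
\end{equation*}
is a commutator in the fundamental group of the complement of the mirrors. We compute its monodromy by the usual deformation from $t=0$.

\begin{lem}\label{lem_trace}
The characteristic polynomial of the monodromy of $\Omega$ on $V(t)$ is $(x-1)^{r-2}(x^2-\tau(t)x+1)$, where
\begin{equation*}
\tau(t)=2+16(c_--c_+)^2(c_-+c_0)(c_0-c_+),
\end{equation*}
$c_\pm=\cos\pi t(k_1\pm k_2)$ and $c_0=\cos(2\pi/m)$.
\end{lem}
\begin{proof}
Both sides are entire in $t$, so we may take $t$ small. The local exponents along a mirror are then non-resonant, and
\begin{equation*}
B_i=1-(1+\zeta_i)E_i,\qquad \zeta_i=e^{2\pi\ii\,tk_i},
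\end{equation*}
with idempotents $E_i$ of rank one. The images of $E_1$ and $E_2$ span a stable plane, and both $B_i$ act trivially on the quotient. The action on the plane is close to the dihedral representation, and so is irreducible. Hence the central element $(B_1B_2)^m$ acts on the plane by a scalar. By continuity, $B_1B_2$ has eigenvalues $(\zeta_1\zeta_2)^{1/2}e^{\pm2\pi\ii/m}$ there. Taking the trace gives
\begin{equation*}
\rho:=\tr E_1E_2=\frac{c_-+c_0}{c_-+c_+}.
\end{equation*}
On the plane, $\det[E_1,E_2]=\rho(1-\rho)$ and $B_i^2=1+(\zeta_i^2-1)E_i$. Therefore
\begin{equation*}
2-\tr\Omega=\det(\Omega-1)=(\zeta_1-\zeta_1^{-1})^2(\zeta_2-\zeta_2^{-1})^2\rho(1-\rho).
\end{equation*}
The product of the first two factors is $16(c_-^2-c_+^2)^2$, and the formula follows.
\end{proof}

\begin{lem}\label{lem_cases}
The two simple reflections can be chosen so that the following hold.
\begin{enumerate}
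\item If $r\ge3$ and the type is not $A_3^{(1)}$, then $-2<\tau(1)<2$.
\item If the type is $A_3^{(1)}$, then $\tau(1)=-2$ and $\tau(2)=18$.
\item If $r=2$ and the type is not $A_2^{(1)}$, then $\tau(2)>2$.
\end{enumerate}
\end{lem}
\begin{proof}
For $r\ge3$, choose a pair with $m=3$. The two mirrors are conjugate, so $k_1=k_2=k$ and
\begin{equation*}
\tau(t)=2-4(1-c)^2(1+2c),\qquad c=\cos2\pi tk.
\end{equation*}
Their conjugacy class has $r(r+1)/2$ mirrors for $\bar W=A_r$, $r(r-1)$ for $B_r$ and $D_r$, and $12$, $36$, $63$, $120$ for $F_4$, $E_6$, $E_7$, $E_8$. This number is at least $2r$, with equality only for $A_3$ and $B_3$, and $B_3$ has further mirrors. By \eqref{eq_sum}, $k=1/4$ for $A_3$ and $0<k<1/4$ otherwise. This proves (1) and (2).

For $\bar W=G_2$, we have $k_1+k_2=1/3$. Then $\tau(2)=2+16(c_-+\frac12)^3$, and $c_-=\cos2\pi(k_1-k_2)>-\frac12$.

For $\bar W=B_2$, we have $k_1+k_2=1/2$ and $\tau(2)=2+16(c_-+1)^2c_-$. Here $c_->0$ provided that $1/3<k_1/k_2<3$. By \eqref{eq_delta}, this ratio or its inverse is
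\begin{equation*}
\frac{1+b^2}{1+b^2/2},\qquad \frac{1+b^2}{2+b^2},\qquad
\frac{(1+b^2/4)+(1+b^2)/2}{1+b^2/2}=\frac32
\end{equation*}
for $C_2^{(1)}$, $D_3^{(2)}$ and $A_4^{(2)}$, respectively. All three lie in the required interval.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main} except for $A_2^{(1)}$ and $A_2^{(2)}$}\label{sec_proof1}

Suppose that $\bar F_N$ is triangularizable. Lift the flag to a chain of subspaces from $J_N$ to $F_N$. Some power of each $T_\eta$ preserves this chain. By Lemma \ref{lem_limit}, $F_N/J_N^\infty$ has a complete flag of subconnections. Its monodromy is then triangular, so the commutator $\Omega$ acts unipotently on it.

Suppose that $\tau(n)\ne\pm2$. Then $\Omega$ has eigenvalues $\omega^{\pm1}$ on $V(n)$ with $\omega^2\ne1$, and these persist on $\bar V_n$ because $U_n$ is trivial. If $n=1$ and $N\ge1$, then $\Omega$ has the distinct eigenvalues $\omega^N$ and $\omega^{N-2}$ on the summand $\Sym^N\bar V_1$ of \eqref{eq_sym}. If $n=2$ and $N\ge2$, then it has two distinct eigenvalues on the summand $\bar V_2\otimes\Sym^{N-2}\bar V_1$, since $\bar V_1$ has rank $r-1\ge1$. Both conclusions contradict unipotency.

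By Lemma \ref{lem_cases}, only $N=1$ remains, for $r=2$ and for $A_3^{(1)}$. The first case is listed in (4). In the second, $\tau(1)=-2$, so $\Omega$ has eigenvalue $-1$ on $\bar V_1$, which is again a contradiction.\qed

\section{The limit of weak coupling}

For $A_2^{(1)}$, we have $\tau(n)=2$ for every integer $n$, and for $A_2^{(2)}$ the limiting connection is scalar at each level. These types require a different degeneration.

\subsection{Reduction of difference modules}

Let $C$ be a field of characteristic zero with a non-archimedean absolute value that is trivial on $\Q$, and let $\Bbbk$ be its residue field. Give $C(z)$ the Gauss norm, with valuation ring $\cO$ and residue field $\Bbbk(z)$. Fix $\gamma\in C$ with $0<|\gamma|<1$.

A difference module is a finite-dimensional $C(z)$-space $M$ with an additive bijection $T$ such that $T(f(z)v)=f(z+1)Tv$. Let $\mathcal L\subset M$ be an $\cO$-lattice with $T\mathcal L=\mathcal L$. For a subspace $E$, the intersection $E\cap\mathcal L$ is a direct summand of $\mathcal L$. Its reduction $\widetilde E\subset\widetilde M$ is therefore a $\Bbbk(z)$-space of the same dimension as $E$.

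\begin{lem}\label{lem_BN}
Let $M'$ be another difference module with a stable lattice, and let $J$ be the image of a morphism $M'\to M$. Then every composition factor of $\widetilde J$ occurs in $\widetilde M'$.
\end{lem}
\begin{proof}
This is the Brauer--Nesbitt argument. Let $\mathcal L_1=J\cap\mathcal L$, and let $\mathcal L_2$ be the image of the lattice of $M'$. By elementary divisors, they have bases $e_i$ and $c_ie_i$ with $c_i\in C^\times$. The stable lattices $\mathcal L_1\cap c\mathcal L_2$ and $c^{-1}\mathcal L_1\cap\mathcal L_2$, for $c\in C^\times$, induce finite filtrations on the reductions of $\mathcal L_1$ and $\mathcal L_2$. Multiplication by $c$ identifies their graded pieces.
\end{proof}

For $d\in\Bbbk(z)^\times$, let $\nu(d)$ be the number of poles minus the number of zeros of $d$ in $\frac13+\Z$. If $Te=d\,e$, then we call $\nu(d)$ the weight of the line $\Bbbk(z)e$. It does not depend on the choice of $e$, because $\nu(f(z+1)/f(z))=0$.

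\begin{lem}\label{lem_key}
Let $M$ have a basis $(e_\pi)$ in which the matrix of $T$ is congruent to $\mathrm{diag}(d_\pi)+\gamma Y$ modulo $\gamma^2$, where $d_\pi\in\Q(z)^\times$ and $Y$ has entries in $\Q(z)$. Suppose that two distinct indices $\lambda,\mu$ satisfy the following conditions.
\begin{enumerate}
\item[(a)] $\nu(d_\pi)\ne\nu(d_\lambda)$ for $\pi\ne\lambda$.
\item[(b)] $Y_{\pi\lambda}=Y_{\lambda\pi}=0$ whenever $\pi\ne\mu$ and $\nu(d_\pi)=\nu(d_\mu)$.
\item[(c)] Neither the equation
\begin{equation}\label{eq_ext}
d_\mu(z)f(z+1)-d_\lambda(z)f(z)=Y_{\mu\lambda}(z)
\end{equation}
nor the equation with $\lambda$ and $\mu$ exchanged has a solution $f\in\Bbbk(z)$.
\end{enumerate}
If $J$ is a $T$-stable subspace with $e_\lambda\notin\widetilde J$, then no positive power of $T$ preserves a complete flag in $M/J$.
\end{lem}
\begin{proof}
{\bf Step 1.} The hypotheses pass from $T$ to $T^m$, with the shift $1$ replaced by $m$. Indeed, all weights are multiplied by $m$, and zero entries of $Y$ remain zero. Equation \eqref{eq_ext} is solvable if and only if the line of $e_\mu$ has a stable complement for the operator
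\begin{equation*}
T_{\mu\lambda}\colon\quad e_\lambda\mapsto d_\lambda e_\lambda+Y_{\mu\lambda}e_\mu,\qquad e_\mu\mapsto d_\mu e_\mu
\end{equation*}
on $\Bbbk(z)^2$. The corresponding operator for $T^m$ is $T_{\mu\lambda}^m$. By (a), it has at most one stable complement, which would then be stable under $T_{\mu\lambda}$. The remaining steps do not depend on the size of the shift, so we write $T$ for $T^m$.

{\bf Step 2.} Suppose that there is a complete stable chain from $J$ to $M$. The module $\widetilde M$ is semisimple, and its submodules are graded by weight. By (a), the chain has consecutive terms $E\subset E'$ with
\begin{equation*}
\widetilde E'=\widetilde E\oplus\Bbbk(z)e_\lambda .
\end{equation*}
We claim that $e_\mu\in\widetilde E$.

Write the image of $e_\lambda$ in the lattice of $M/E'$ as $cv$, with $c\in C$ and $v$ in that lattice. We can arrange that either $c=\gamma$, or $|c|>|\gamma|$ and $\tilde v\ne0$. In $M/E'$, we have
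\begin{equation*}
Tv-d_\lambda v=\frac\gamma c\Bigl(\sum_\pi Y_{\pi\lambda}e_\pi+O(\gamma)\Bigr).
\end{equation*}
If $|c|>|\gamma|$, then $\tilde v$ spans a line of weight $\nu(d_\lambda)$ in $\widetilde M/\widetilde E'$, contrary to (a). Hence $c=\gamma$ and
\begin{equation*}
T\tilde v-d_\lambda\tilde v=\sum_\pi Y_{\pi\lambda}e_\pi\quad\text{in }\widetilde M/\widetilde E'.
\end{equation*}
If $e_\mu\notin\widetilde E'$, then this semisimple module has an equivariant projection onto the line of $e_\mu$, and it kills all other weights. By (b), the image of $\tilde v$ gives a solution of \eqref{eq_ext}, contrary to (c). Thus $e_\mu\in\widetilde E'$, and so $e_\mu\in\widetilde E$.

{\bf Step 3.} The dual module, with the dual basis, also satisfies (a), (b) and (c), since its two triangular operators are dual to $T_{\lambda\mu}$ and $T_{\mu\lambda}$. Applying the claim of Step 2 to the pair $E'^\perp\subset E^\perp$, we find that $e_\mu^*$ vanishes on $\widetilde E'$. This contradicts $e_\mu\in\widetilde E$.
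\end{proof}

\subsection{The operators for $A_2^{(1)}$ and $A_2^{(2)}$}

Since $b$ is transcendental, $\C$ has a non-archimedean absolute value that is trivial on the algebraic numbers and satisfies $|b|<1$. We fix one, and use it for the rest of this section.

For $A_2^{(2)}$, label the roots so that $\alpha_0=-2\alpha_1$. Put
\begin{equation*}
C=\C,\qquad z=1+u_1/\kappa,\qquad \gamma=g_{\alpha_1}/\kappa,\qquad T=\sigma_0\sigma_1 .
\end{equation*}
This is the operator of Lemma \ref{lem_T} for $z\mapsto z+1$, with $v_1=2\kappa(z-\frac32)$ and $v_2=\kappa(z-1)$. By the homogeneity of $R$, its matrix on monomials in the $j_{-n}=\alpha_{1,-n}/g_{\alpha_1}$ is
\begin{equation}\label{eq_A}
R\bigl(z-\tfrac12;\theta',\gamma\bigr)\,R(z;\theta,\gamma),
\end{equation}
where $\theta=q_{\alpha_1}/\kappa\equiv\frac13$ and $\theta'=q_{\alpha_0}/2\kappa\equiv\frac16$ modulo $\gamma^2$.

For $A_2^{(1)}$, let $y=(\alpha_1+2\alpha_2,a)$ and put
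\begin{equation*}
C=\C(y),\qquad z=1+u_1/2\kappa,\qquad \gamma=g_{\alpha_1}/2\kappa,\qquad T=T_{\kappa\alpha_1}.
\end{equation*}
Extend the absolute value to $C$ so that $|y|=|\gamma|^{-2}$. The translation fixes $y$ and sends $z$ to $z+1$. We use monomials in the $j_{-n}$ and in the normalized oscillators $j'_{-n}$ orthogonal to them. Two of the roots in Lemma \ref{lem_T} have gradient $\alpha_1$, namely $2\kappa(z-\frac32)$ and $2\kappa(z-1)$. The other roots $v$ have absolute value $|y|$, so $R_v\equiv1$ modulo $\gamma^2$ by \eqref{eq_RU}. Hence the matrix of $T$ is congruent to \eqref{eq_A} modulo $\gamma^2$, with $\theta=\theta'=\frac16$.

In both cases, $K=C(z)$ and the matrices $U$ in \eqref{eq_RU} are invertible over $\cO$. Working modulo $\gamma^2$, we may therefore use the following values, where we also introduce an integer $p$:
\begin{equation*}
(\theta,\theta',p)=
\begin{cases}
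(\frac16,\frac16,1)&\text{for }A_2^{(1)},\\[2pt]
(\frac13,\frac16,2)&\text{for }A_2^{(2)}.
\end{cases}
\end{equation*}
Let $D,X$ and $D',X'$ be the operators of Lemma \ref{lem_R} at $(u,q)=(z,\theta)$ and $(z-\frac12,\theta')$. By \eqref{eq_Rg}, the matrix of $T$ is congruent to
\begin{equation}\label{eq_Y}
D'D+\gamma Y,\qquad Y=D'X'D+D'DX .
\end{equation}
The diagonal part fixes the $j'_{-n}$ and multiplies $j_{-n}$ by
\begin{equation*}
d_n=\frac{(z-n\theta)(z-\frac12-n\theta')}{(z+n\theta)(z-\frac12+n\theta')}.
\end{equation*}
Counting zeros and poles in $\frac13+\Z$, we obtain
\begin{equation}\label{eq_weight}
\nu(d_n)=
\begin{cases}
\pm1&\text{if }n\equiv\pm p\pmod{3p},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
In particular, every monomial of level $N$ has weight at most $N/p$.

\begin{lem}\label{lem_gosper}
Let $e_\lambda$ be a monomial divisible by $j_{-p}^2$, and let $e_\mu=e_\lambda\,j_{-2p}/j_{-p}^2$. Then condition {\rm(c)} of Lemma \ref{lem_key} holds for \eqref{eq_Y}.
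\end{lem}
\begin{proof}
Put $\Pi_t(z)=(z+2t)(z-t)^2=z^3-3t^2z+2t^3$ and, for $\epsilon=\pm1$,
\begin{equation*}
P_\epsilon=\Pi_{\epsilon p\theta}(z),\qquad Q_\epsilon=\Pi_{\epsilon p\theta'}\bigl(z-\tfrac12\bigr).
\end{equation*}
Only the terms $k=l=p$ of $X$ connect $e_\lambda$ and $e_\mu$. Thus
\begin{equation*}
\frac{D_{\lambda\lambda}}{D_{\mu\mu}}=\frac{P_{+}}{P_{-}},\qquad
X_{\mu\lambda}=m_-\frac{\theta z}{P_-},\qquad
X_{\lambda\mu}=m_+\frac{\theta z}{P_+},
\end{equation*}
with positive integers $m_\pm$. The same formulas hold for $D'$ and $X'$, with $Q_\pm$ and $\theta'(z-\frac12)$ in place of $P_\pm$ and $\theta z$. Hence the two equations in (c) are
\begin{equation}\label{eq_gosper}
P_\epsilon Q_\epsilon\,f(z+1)-P_{-\epsilon}Q_{-\epsilon}\,f(z)
=m_\epsilon\Bigl(\theta zQ_\epsilon+\theta'\bigl(z-\tfrac12\bigr)P_{-\epsilon}\Bigr),
\end{equation}
where $\epsilon=-1$ corresponds to \eqref{eq_ext}. The right-hand side has degree exactly four.

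We now argue as in Gosper's algorithm \cite{Go}. Modulo $\Z$, the zeros of the coefficients are as follows.
\begin{equation*}
\begin{array}{c|cc}
&P_+Q_+&P_-Q_-\\ \hline
A_2^{(1)}&1/6,\ 2/3&1/3,\ 5/6\\
A_2^{(2)}&2/3,\ 5/6&1/6,\ 1/3
\end{array}
\end{equation*}
Suppose that a rational solution $f$ has a pole. Let $z_0$ and $z_1$ be its first and last poles in the corresponding coset of $\Z$. Then $P_\epsilon Q_\epsilon$ vanishes at $z_0-1$ and $P_{-\epsilon}Q_{-\epsilon}$ vanishes at $z_1$, contrary to the table. So $f$ is a polynomial.

The differences $P_+-P_-$ and $Q_+-Q_-$ are constants, so $P_+Q_+-P_-Q_-$ has degree at most three. Therefore the left-hand side of \eqref{eq_gosper} has degree at most three if $f$ is constant, and degree $\deg f+5$ otherwise. It cannot have degree four.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main} for $A_2^{(1)}$ and $A_2^{(2)}$}\label{sec_proof2}

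A subgroup of finite index in $G$ contains a positive power of $T$. It thus suffices to apply Lemma \ref{lem_key} at each level not listed in (4).

\subsubsection{The case $A_2^{(1)}$}

Let $N\ge2$. Take $M=F_N$, $J=J_N$ and
\begin{equation*}
e_\lambda=j_{-1}^N,\qquad e_\mu=j_{-2}j_{-1}^{N-2}.
\end{equation*}
By \eqref{eq_weight}, $e_\lambda$ is the only monomial of weight $N$, which gives (a). The operator $X$ connects it only with $e_\mu$, which gives (b). Lemma \ref{lem_gosper} gives (c). Finally, $J_N$ is the image of $\bigoplus_sF_{N-s}$, where all weights are less than $N$. Hence $e_\lambda\notin\widetilde J$ by Lemma \ref{lem_BN}.\qed

\subsubsection{The case $A_2^{(2)}$}

Let $N=4$ or $N\ge6$. Take $M=F_N/I_1F_{N-1}$, and let $J$ be the image of $J_N$. Up to a constant factor,
\begin{equation*}
I_1=\Bigl(z-1+\frac{q_{\alpha_1}}{\kappa}\Bigr)j_{-1}+\gamma\sum_{k\ge1}j_{-k-1}j_k .
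\end{equation*}
The coefficient of $j_{-1}$ is a unit of $\cO$. Hence the monomials not divisible by $j_{-1}$ form a basis of the quotient lattice, and the other monomials map into $\gamma$ times this lattice. It follows that, modulo $\gamma^2$, the matrix of $T$ on $M$ is the principal submatrix of \eqref{eq_Y} indexed by the partitions of $N$ with no part $1$.

Write $N=2h$ or $N=2h+3$, so that $h\ge2$, and take
\begin{equation*}
e_\lambda=j_{-2}^h\quad\text{or}\quad e_\lambda=j_{-3}j_{-2}^h,\qquad e_\mu=e_\lambda\,j_{-4}/j_{-2}^2 .
\end{equation*}
By \eqref{eq_weight}, a partition of weight $h$ has at least $h$ parts congruent to $2$ modulo $6$. If it has size $N$ and no part $1$, then it equals $\lambda$. This gives (a).

Among our basis vectors, $X$ connects $e_\lambda$ only with $e_\mu$, of weight $h-3$, and, for odd $N$, with $j_{-5}j_{-2}^{h-1}$, of weight $h-1$. This gives (b), and Lemma \ref{lem_gosper} gives (c).

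The subspace $J$ is the image of $\bigoplus_{s\ge5}F_{N-s}$, where all weights are at most $(N-5)/2<h$. Hence $e_\lambda\notin\widetilde J$ by Lemma \ref{lem_BN}. This completes the proof of Theorem \ref{thm_main}.\qed

\section{One-point functions}

We now translate Theorem \ref{thm_main} into a statement about solutions. The following class is the counterpart for meromorphic functions of the Liouvillian sequences of Hendriks and Singer \cite{HS}.

\begin{dfn}
A meromorphic function on $\h$ is of Gamma type if it belongs to a finite-dimensional $K$-space of meromorphic functions with a complete flag that is stable under a sublattice of finite index in $\Lambda$.
\end{dfn}

These functions form a $K$-algebra stable under $\Lambda$. It contains the $\Lambda$-periodic functions and the exponentials of linear functions. It also contains $\Gamma(l(a))^{\pm1}$ and all polygamma functions of $l(a)$, whenever $l$ is affine and has rational increments along $\Lambda$. For $r=1$, it is closed under solving inhomogeneous first-order difference equations with rational coefficients, and so contains the nested indefinite sums of such functions. The formulas of \cite{FFLZZ}, \cite{BS1}, \cite{BS2}, \cite{NS} for the ratios in \eqref{eq_vev} are all of Gamma type.

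\begin{cor}
Suppose that the type is not $A_1^{(1)}$ and that $\dim\bar F_N\ge2$. Then there is a non-zero vector of $\bar F_N$ on which every solution with values of Gamma type vanishes. In particular, there is no fundamental system of such solutions.
\end{cor}
\begin{proof}
Otherwise, finitely many such solutions embed $\bar F_N$ in a direct sum of function spaces with stable complete flags. Choose a sublattice of finite index that preserves all these flags. By \eqref{eq_refl}, the embedding is equivariant for its preimage in $G$, which has finite index. Hence $\bar F_N$ is triangularizable, contrary to Theorem \ref{thm_main}.
\end{proof}

\subsection{The Bullough--Dodd model}

Let the type be $A_2^{(2)}$, so that $\bar F_1=0$. At levels two, three and five, the relation for $T=\sigma_0\sigma_1$ is a scalar equation of first order, and has a solution $\Phi$ in Gamma functions. Then $\Phi+w_1\Phi\sigma_1$ solves \eqref{eq_refl}. If this sum vanishes, then we first multiply $\Phi$ by $\sin2\pi z$. By the corollary, these are the only positive levels with $\bar F_N\neq0$ that can be solved completely in functions of Gamma type.

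At level four we can say more. The ratios in \eqref{eq_vev} involve both chiralities and are symmetric under their exchange. The reflection relations for them are therefore \eqref{eq_refl} on the space $\Sym^2\bar F_N$.

\begin{cor}
Let $N=4$ or $N=7$, and let $\Phi$ be a non-zero solution of the reflection relations on $\bar F_N$ or on $\Sym^2\bar F_N$. Then $\Phi(v)$ is not of Gamma type for any $v\ne0$.
\end{cor}
\begin{proof}
By \eqref{eq_char}, $\dim\bar F_N=2$. Every positive power of $T$ generates a subgroup of finite index in $G$, so by Theorem \ref{thm_main} it has no stable line. For all sufficiently divisible $m$, the difference Galois group of $T^m$ is connected \cite[Chapter 1]{PS}. A connected irreducible algebraic subgroup of $GL_2$ contains $SL_2$. Hence both $\bar F_N$ and $\Sym^2\bar F_N$ are simple for every positive power of $T$, and $\Phi$ is injective.

The vectors $v$ with $\Phi(v)$ of Gamma type form a $T$-stable subspace. If it were the whole space, then a power of $T$ would preserve a complete flag. So it is zero.
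\end{proof}

Thus, if the level four one-point functions of the Bullough--Dodd model satisfy the reflection relations and are not all zero, then $\langle L_{-4}\bar L_{-4}V_a\rangle/\langle V_a\rangle$ has no expression of the kind found at levels two and three. The same is true of every non-trivial combination of these one-point functions with coefficients rational in $a$.

\begin{re}
These statements concern the dependence on $a$ at a fixed transcendental coupling. They do not exclude simplifications at algebraic values of $b$, or closed formulas at individual values of $a$.
\end{re}

\appendix
\section{Data at low levels}

\subsection{Dimensions}
Formula \eqref{eq_char} gives the following series.
\begin{align*}
A_2^{(2)}\colon\quad&1+x^2+x^3+2x^4+x^5+4x^6+2x^7+6x^8+\cdots,\\
A_2^{(1)}\colon\quad&1+x+2x^2+4x^3+6x^4+\cdots.
\end{align*}

\subsection{The reflection operator}
At level one, $R=(u-q)/(u+q)$. At level two, in the basis $j_{-1}^2$, $j_{-2}$,
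\begin{equation*}
R=\frac1{\Delta}
\begin{pmatrix}
(u-q)^2(u+2q)-\frac{g^2}2(u+q)&2guq\\[3pt]
2guq&(u+q)^2(u-2q)-\frac{g^2}2(u-q)
\end{pmatrix},
\end{equation*}
where $\Delta=(u+q)\bigl((u+q)(u+2q)-g^2/2\bigr)$. This agrees with Lemma \ref{lem_R}.

\subsection{A solvable instance of \eqref{eq_gosper}}
For $A_2^{(2)}$, the vector $I_1^21$ spans a stable line in $F_2$. Equation \eqref{eq_gosper} must therefore become solvable if we keep $(\theta,\theta')=(\frac13,\frac16)$ but take $p=1$, $\epsilon=-1$ and $m_-=2$. Indeed, for $f=-1/(z-\frac23)$, both sides equal
\begin{equation*}
-\bigl(z-\tfrac13\bigr)^2\bigl(z-\tfrac23\bigr)\bigl(z+\tfrac16\bigr).
\end{equation*}

\end{document}
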